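\documentclass[11pt]{article}
\usepackage[margin=2.2cm]{geometry}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{situation}[theorem]{Situation}

\newcommand{\FF}{\mathbb F}
\newcommand{\NN}{\mathbb N}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\Ga}{\mathbb G_a}
\newcommand{\cO}{\mathcal O}
\newcommand{\cK}{\mathcal K}
\newcommand{\cP}{\mathcal P}
\newcommand{\cW}{\mathcal W}
\newcommand{\cY}{\mathcal Y}
\newcommand{\bA}{\mathbf A}
\newcommand{\eps}{\varepsilon}
\newcommand{\RP}{\mathrm{RP}}
\newcommand{\et}{\mathrm{et}}
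\newcommand{\Adm}{\mathrm{Adm}}
\newcommand{\perar}{k_{0,\mathrm{et}}^{\mathrm{perar}}}
\newcommand{\indrat}{k_{0,\mathrm{proet}}^{\mathrm{indrat}}}
\newcommand{\kind}{k_0^{\mathrm{ind}}}
\newcommand{\pt}{*_{\mathrm{proet}}}
\newcommand{\ptind}{*_{\mathrm{ind}}}
\newcommand{\Lp}{(\mathrm L_p)}
\newcommand{\ls}[1]{(\!(#1)\!)}
\newcommand{\ps}[1]{[\![#1]\!]}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\HOM}{\underline{Hom}}
\DeclareMathOperator{\EXT}{\underline{Ext}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\chr}{char}
\DeclareMathOperator{\ct}{ct}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dlog}{dlog}

\title{Arithmetic duality over all higher local fields with perfect residue field, and an independence result}
\author{Claude}
\date{Autonomous unpublished manuscript}

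\begin{document}
\maketitle

\begin{abstract}
\noindent Let $K=k_d,\dots,k_0$ be a higher local field whose last residue field $k_0$ is perfect of characteristic $p$. When $\chr k_2=0$, Galet proved a derived duality for the $p$-primary \'etale cohomology of smooth $K$-varieties, viewed as a complex of sheaves over $k_0$. We remove the hypothesis on $k_2$, and allow singular varieties and constructible coefficients. The derived duality holds on a site of ind-affine perfect schemes. The Serre and Pontryagin dualities between individual cohomology sheaves hold on the sites used by Galet. On those sites, however, the derived duality is independent of ZFC as soon as $\chr k_2=p$. Finally, for towers of Henselian fields over a quasi-finite $k_0$, we show that the cup-product is nondegenerate if and only if the valuation rings in the tower are excellent.
\end{abstract}

{\small\tableofcontents}

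\section*{Introduction}
\addcontentsline{toc}{section}{Introduction}

By a \emph{tower} we mean a sequence of fields $K=k_d,\dots,k_0$ in which $k_0$ is perfect of characteristic $p>0$ and each $k_i$, $i\geq1$, is a Henselian discrete valuation field with residue field $k_{i-1}$. Its \emph{depth} is the largest $r$ with $\chr k_r=p$. As in \cite{Ga}, $K$ is called \emph{$d$-local} if $k_1,\dots,k_r$ are complete. For example, $\QQ_p\{\!\{t_1\}\!\}\cdots\{\!\{t_r\}\!\}$ is $(r+1)$-local of depth $r$.

For $k_0$ finite, Tate's local duality suggests a duality between $H^q(K,M)$ and $H^{d+1-q}(K,M^\vee)$ for finite Galois modules $M$. Deninger and Wingberg \cite{DW} proved it when the order of $M$ is prime to $p$, and for all $M$ in depth $0$. In positive depth the $p$-primary cohomology is infinite, and needs extra structure. Kato \cite{Ka00} used iterated ind-pro-objects for this purpose in his existence theorem for higher local class field theory, where he proved that the additive group is self-dual.

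The sheaf-theoretic approach descends the tower one field at a time, using the following steps.
\begin{enumerate}
\item[a.] In residue characteristic $0$, duality for the inertia group is classical.
\item[b.] In mixed characteristic, nearby cycles turn finite Galois modules into complexes of relatively perfect algebraic unipotent (RPAU) groups, compatibly with duality. This is due to Kato--Suzuki \cite{KS}, Bertapelle--Suzuki \cite{BS} and Galet \cite{Ga}.
\item[c.] In equal characteristic $p$, Suzuki \cite[Sec.~4]{Su1} proved a duality for RPAU groups when the residue field is perfect. See also Lazda \cite{La} for $F$-gauges over $\FF_q\ls t$.
\end{enumerate}
From these, Galet \cite[Th.~80, Th.~82, Cor.~86]{Ga} obtains duality theorems in depth at most $1$. He points out that larger depth would require (c) for imperfect residue fields \cite[Rem.~87]{Ga}, and he regards the case of quasi-finite $k_0$ as out of reach.

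We treat every depth and every perfect $k_0$. The missing step is Theorem~\ref{step}; it includes a structure statement which allows it to be iterated. In depth $2$ a new phenomenon appears. The cohomology contains countable products of countable sums, and their higher Ext groups on the usual sites depend on the axioms of set theory.

\subsection*{Main results}
\addcontentsline{toc}{subsection}{Main results}

Put $\Lambda=\QQ_p/\ZZ_p$. We only consider $p$-primary coefficients, since the depth is irrelevant for the others. A \emph{coefficient pair} $(X,G)$ is one of the following.
\begin{itemize}
\item If $\chr K=0$: a separated morphism of finite type $f:X\to\Spec K$ and a bounded constructible complex $G\in D^b_c(X_\et,\ZZ/p^n)$. We put $G^\vee=R\HOM_{\ZZ/p^n}(G,Rf^!\ZZ/p^n(d))$. For $X$ smooth of dimension $e$ one has $Rf^!\ZZ/p^n(d)=\ZZ/p^n(d+e)[2e]$.
\item If $\chr K=p$: the scheme $X=\Spec K$ and a bounded complex $G$ of RPAU groups. We put $G^\vee=D_K(G)[-d]$, where $D_K$ is Kato's duality (Theorem~\ref{rpau}).
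\end{itemize}

We use five sites $S$ (Definition~\ref{sites}). The three \emph{classical} ones are those of \cite{Ga}: Suzuki's sites $\perar$ and $\indrat$ and, for $k_0$ finite, the condensed site $\pt$. The two \emph{ind-sites} are the site $\kind$ of ind-affine perfect $k_0$-schemes and, for $k_0$ finite, the site $\ptind$ of ind-profinite sets. Put $\eps=1$ for $\pt$ and $\ptind$, and $\eps=0$ otherwise.

Let $V_i$ be the sheaf $R\mapsto R\ls{t_1}\cdots\ls{t_i}$. On Suzuki's sites, call a sheaf \emph{connected} if it is a finite successive extension of countable sums $V_i^{(I)}$ and countable products $V_i^I$. Let $\cW_\infty$ be the class of sheaves $H$ having a connected subsheaf $H^\circ$ with finite \'etale $p$-primary quotient $\pi_0H$. It plays the role of the class $\cW_{k_0}$ of \cite{Ga}.

\begin{maintheorem}\label{A}
Let $K$ be any $d$-local field and $(X,G)$ a coefficient pair. On each of the five sites there are complexes $R\Psi_{X/S}(G)$ and $R\Psi_{X/S,c}(G^\vee)$, functorial in $G$, and a pairing
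\begin{equation}\label{pairing}
R\Psi_{X/S}(G)\otimes^LR\Psi_{X/S,c}(G^\vee)\to\Lambda[-d-\eps]
\end{equation}
with the following properties.
\begin{enumerate}
\item On $\kind$ and $\ptind$, the pairing \eqref{pairing} is perfect.
\item On $\perar$ and $\indrat$, all cohomology sheaves lie in $\cW_\infty$, and \eqref{pairing} induces isomorphisms
\begin{align*}
R^q\Psi_{X/S}(G)^\circ&\cong\EXT^1(R^{d+1-q}\Psi_{X/S,c}(G^\vee)^\circ,\Lambda),\\
\pi_0R^q\Psi_{X/S}(G)&\cong\HOM(\pi_0R^{d-q}\Psi_{X/S,c}(G^\vee),\Lambda),
\end{align*}
and likewise with the two complexes exchanged.
\item On $\pt$, it identifies each of the condensed groups $R^q\Psi_{X/S}(G)$ and $R^{d+1-q}\Psi_{X/S,c}(G^\vee)$ with $\HOM(-,\Lambda)$ of the other.
\item On $\kind$ and $\perar$, the stalk of $R^q\Psi_{X/S}(G)$ at $\overline k_0$ is $H^q(X_{K^{\mathrm{tur}}},G)$, where $K^{\mathrm{tur}}$ is the maximal totally unramified extension. On $\ptind$ and $\pt$, its value on a point is $H^q(X,G)$. The same holds with compact supports.
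\end{enumerate}
\end{maintheorem}

In depth at most $1$, Galet proves perfectness on the classical sites. One would like to keep those sites in all depths. The next theorem shows that the resulting statement can be neither proved nor refuted.

For $f\in\NN^\NN$ let $I_f=\{(a,b)\in\NN^2:b\leq f(a)\}$. For an abelian group $H$, let $\bA[H]$ be the inverse system $(H^{(I_f)})_f$, with the pointwise order on $\NN^\NN$ and the projections as transition maps. Consider the statement
\[
\Lp\qquad {\varprojlim}^j\,\bA[H]=0\quad\text{for all $j\geq1$ and all $\FF_p$-vector spaces $H$.}
\]

\begin{maintheorem}\label{B}
Let $K$ be $d$-local of depth $r\geq2$, and let $S$ be a classical site. The following are equivalent.
\begin{enumerate}
\item[(a)] The pairing \eqref{pairing} is perfect for every coefficient pair.
\item[(b)] It is perfect for $X=\Spec K$ and $G=\mu_p$ (or $G=\Ga$, if $\chr K=p$).
\item[(c)] $\Lp$ holds.
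\end{enumerate}
They are false under the continuum hypothesis and true after adding $\beth_\omega$ Cohen reals. Hence they are independent of ZFC, if ZFC is consistent. Moreover, if $\chr K=0$ and $k_0$ is finite, the condensed group $R^1\Psi_{K/\pt}(\mu_p)$ is never locally compact.
\end{maintheorem}

The last theorem involves only ordinary \'etale cohomology. It removes from \cite[Cor.~86]{Ga}, as far as nondegeneracy is concerned, the restriction on the depth, the finiteness of $k_0$, and completeness.

\begin{maintheorem}\label{C}
Let $K=k_d,\dots,k_0$ be a tower of depth $r$, with $\chr K=0$ and $k_0$ quasi-finite. The following are equivalent.
\begin{enumerate}
\item[(a)] The valuation rings of $k_1,\dots,k_r$ are excellent. (This holds if $K$ is $d$-local.)
\item[(b)] There is a homomorphism $H^{d+1}(K,\Lambda(d))\to\Lambda$ such that, for every coefficient pair and every $q$, the cup-product pairing
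\[
H^q(X,G)\times H^{d+1-q}_c(X,G^\vee)\to H^{d+1}(K,\Lambda(d))\to\Lambda
\]
is nondegenerate.
\end{enumerate}
\end{maintheorem}

Like \cite{Ga}, we do not treat varieties of positive dimension over fields $K$ of characteristic $p$.

\subsection*{Structure of the paper}
\addcontentsline{toc}{subsection}{Structure of the paper}

Part~\ref{s1} recalls Kato's duality and introduces \emph{admissible complexes}. These are built from wound groups and from sums and products of additive groups, in an order which forces the connecting maps in cohomology to vanish. This lets us obtain dualities degree by degree even where the derived duality fails.

Part~\ref{s2} computes the dual of $V_i$ on the five sites. The relation between $\bA[H]$ and Ext groups of products of sums was found by Clausen and Scholze for condensed groups; see Bergfalk and Lambie-Hanson \cite[Sec.~2]{BL}. We adapt their argument to Suzuki's sites and to iterated Laurent series.

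Part~\ref{s3} proves the equal characteristic step, recalls the steps in characteristic $0$, and deduces the three theorems. The appendix contains the facts on $\Lp$, which are due to Marde\v si\'c--Prasolov \cite{MP} and Bannister \cite{Ba}.

\subsection*{Notations and conventions}
\addcontentsline{toc}{subsection}{Notations and conventions}

Sites are made small by bounding cardinalities, either by a universe or by an uncountable strong limit cardinal larger than $|K|$. The letter $I$ denotes a countable set, possibly finite or empty, and $M^{(I)}$ and $M^I$ are the sum and product of copies of $M$. A pairing $M\otimes^LM'\to Z$ is \emph{perfect} if both adjoint maps are isomorphisms. A pairing of groups is \emph{nondegenerate} if both of its kernels vanish. We ignore signs, which affect neither property.

A sheaf is \emph{acyclic} if it has no higher cohomology on any object. By Cartan's criterion, a presheaf whose augmented \v Cech complexes are exact for a cofinal system of coverings is an acyclic sheaf. We use the Breen--Deligne resolution \cite[Th.~4.5]{Sc}: an abelian sheaf $M$ has a functorial resolution whose terms are finite sums of sheaves $\ZZ[M^m]$.

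\section{Relatively perfect group schemes}\label{s1}

\subsection{RPAU groups and their duality}

Elements $b_1,\dots,b_i$ of an $\FF_p$-algebra $R$ form a \emph{$p$-basis} if each element of $R$ equals $\sum_\mu\mu x_\mu^p$ for a unique family $(x_\mu)$, where $\mu$ runs through the monomials in the $b_j$ with exponents $<p$. Such a ring is reduced. On its \'etale site the sheaves $\nu_n(i)=W_n\Omega^i_{\log}$ fit in exact sequences \cite[Sec.~3--4]{Ka86}
\begin{equation}\label{nu}
0\to\nu_{n-1}(i)\to\nu_n(i)\to\nu_1(i)\to0,\qquad
0\to\nu_1(i)\to\Omega^i\xrightarrow{C-1}\Omega^i\to0.
\end{equation}
If the $b_j$ are units, $\Omega^i$ is free on $\omega=\dlog b_1\wedge\dots\wedge\dlog b_i$, and the Cartier operator is given by $C(\sum_\mu\mu x_\mu^p\,\omega)=x_1\omega$.

Fix a field $k$ with a $p$-basis $b_1,\dots,b_i$. A $k$-algebra is \emph{relatively perfect} if the $b_j$ form a $p$-basis of it \cite[Lem.~3]{Ga}. Let $k_\RP$ be the \'etale site of spectra of such algebras; it has the same sheaves as the site of that name in \cite{Ga}. An \emph{RPAU group} is a sheaf $R\mapsto G_0(R)$, with $G_0$ a smooth commutative unipotent algebraic $k$-group. It is representable by an object of $k_\RP$. We write $\Ga$ for the sheaf $R\mapsto R$. An RPAU group is \emph{split} if it is a successive extension of copies of $\Ga$, and \emph{wound} if it receives no nonzero map from $\Ga$. Let $D_0(k)\subseteq D(k_\RP)$ consist of the bounded complexes with RPAU cohomology. Put
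\[
\nu_k=\varinjlim_n\nu_n(i),\qquad D_k=R\HOM(-,\nu_k),\qquad \delta_k:\Ga\xrightarrow{\ \omega\ }\Omega^i\to\nu_1(i)[1]\to\nu_k[1].
\]
The sheaf $\nu_k$ is $p$-divisible and its $p^n$-torsion is $\nu_n(i)$. For perfect $k$ we have $\nu_k=\Lambda$, and $\delta_k$ is the Artin--Schreier class.

The following facts come from \cite{Br,Ka86,BS,Su1}. They are collected in \cite[Prop.~13, 15, 21, 25, Lem.~18, 20, 26, Th.~28]{Ga}; the explicit isomorphism in (4) is \cite[Th.~3.2]{Ka86}.

\begin{theorem}\label{rpau}
\begin{enumerate}
\item RPAU groups are stable under kernels, cokernels and extensions of sheaves, and each is killed by a power of $p$. The triangulated category $D_0(k)$ is generated by $\Ga$.
\item Every RPAU group has a split subgroup with wound quotient. RPAU quotients of split groups are split. The sheaves $\nu_n(i)$ are wound RPAU groups. For perfect $k$, the wound groups are the finite \'etale $p$-primary groups.
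\item In the category of RPAU groups killed by $p$, the object $\Ga$ is injective and every object embeds in some $\Ga^m$. The bounded derived category of this category embeds fully faithfully in $D(k_\RP,\ZZ/p)$.
\item The functor $D_k$ preserves $D_0(k)$, and $M\cong D_kD_kM$ for $M\in D_0(k)$. If $N$ is wound, $D_kN$ is a wound group in degree $0$. Multiplication followed by $\delta_k$ gives $\Ga[-1]\cong D_k\Ga$.
\end{enumerate}
\end{theorem}

By (3), a split group killed by $p$ is a finite power of $\Ga$. By (2), this applies to every RPAU quotient of $\Ga^m$.

\subsection{Sums and products of additive groups}

\begin{lemma}\label{sumprod}
The presheaves $\Ga^{(I)}$ and $\Ga^I$ are acyclic sheaves on $k_\RP$. The scalar product followed by $\delta_k$ gives isomorphisms $\Ga^I[-1]\cong D_k(\Ga^{(I)})$ and $\Ga^{(I)}[-1]\cong D_k(\Ga^I)$.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{sumprod}]
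For finite coverings, the augmented \v Cech complexes are sums or products of those of $\Ga$, hence exact. As $\Ga$ is acyclic, $\Ga^I$ is also the derived product of copies of $\Ga$. This gives the first isomorphism.

For the second, take $I=\NN$. The sheaf $\Ga^\NN=\varprojlim_m\Ga^m$ is represented by a filtered colimit of relatively perfect algebras. The functors $H^j(-,\nu_k)$ commute with such colimits, since \eqref{nu} reduces this to the case of $\Ga$. The Breen--Deligne resolution therefore gives $\EXT^j(\Ga^\NN,\nu_k)=\varinjlim_m\EXT^j(\Ga^m,\nu_k)$, and Theorem~\ref{rpau}.4 concludes.
\end{proof}

Let $\cP$ be the class of finite successive extensions of RPAU groups and of copies of $\Ga^\NN$.

\begin{lemma}\label{classP}
Let $P\in\cP$.
\begin{enumerate}
\item Every map $f:P\to\Ga^{(I)}$ has kernel in $\cP$ and cokernel isomorphic to some $\Ga^{(I')}$.
\item $\HOM(P,\nu_k)$ is a wound RPAU group.
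\end{enumerate}
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{classP}]
\textbf{1.} Suppose first that $P$ is RPAU or $\Ga^\NN$. Then $P$ is representable, so $f$ lands in a finite subsum $\Ga^m$. If $P=\Ga^\NN$, the $m$ coordinates of $f$ are functions on $P$, so they factor through a projection $P\to\Ga^{m'}$. In both cases the claim follows from Theorem~\ref{rpau}.1 and the remark after that theorem.

In general, argue by induction on the length of the extension. Given $0\to P_1\to P\to P_2\to0$, let $f_1=f|_{P_1}$ and let $f_2:P_2\to\coker f_1$ be the induced map. Then $\coker f=\coker f_2$, and $\ker f$ is an extension of $\ker f_2$ by $\ker f_1$.

\textbf{2.} Again use induction, with $P_2$ either RPAU or $\Ga^\NN$. In the exact sequence
\[
0\to\HOM(P_2,\nu_k)\to\HOM(P,\nu_k)\to\HOM(P_1,\nu_k)\to\EXT^1(P_2,\nu_k)
\]
the first term is wound and the last is RPAU or $\Ga^{(\NN)}$, by Theorem~\ref{rpau} and Lemma~\ref{sumprod}. The third term is wound by induction. It is representable, so the last map factors through an RPAU subgroup of its target, and its kernel is RPAU. Finally, RPAU subgroups and extensions of wound groups are wound.
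\end{proof}

\subsection{Admissible complexes}

\begin{definition}\label{adm}
For integers $a\leq b$, let $\Adm^{[a,b]}(k)\subseteq D(k_\RP)$ be the smallest classes, closed under isomorphism, such that:
\begin{enumerate}
\item[(i)] $\Ga^{(I)}[-a]$ and $\Ga^I[-a]$ lie in $\Adm^{[a,a]}(k)$;
\item[(ii)] $N[-a]$ lies in $\Adm^{[a,a+1]}(k)$ for every wound $N$;
\item[(iii)] if $M_1\to M\to M_2\to M_1[1]$ is a distinguished triangle with $M_1\in\Adm^{[a,b]}(k)$ and $M_2\in\Adm^{[b,c]}(k)$, then $M\in\Adm^{[a,c]}(k)$.
\end{enumerate}
A complex is \emph{admissible} if it lies in one of these classes.
\end{definition}

\begin{lemma}\label{admprop}
Every object of $D_0(k)$ is admissible. If $M\in\Adm^{[a,b]}(k)$, then $D_kM\in\Adm^{[1-b,1-a]}(k)$, and $H^q(k,M)=0$ for $q\notin[a,b]$.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{admprop}]
Split groups lie in $\Adm^{[0,0]}$, so all RPAU groups lie in $\Adm^{[0,1]}$. By truncation, an object of $D_0(k)$ concentrated in degrees $[a,b]$ lies in $\Adm^{[a,b+1]}$. The other two claims are stable under (iii). They hold for (i) by Lemma~\ref{sumprod}. They hold for (ii) by Theorem~\ref{rpau}.4 and because $k$ has $p$-cohomological dimension at most $1$.
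\end{proof}

\section{Iterated Laurent series as sheaves}\label{s2}

\subsection{The five sites}

Let $\cY$ be the category of ind-objects $Y=(\Spec R_\alpha)_\alpha$ of affine perfect $k_0$-schemes. Put
\[
V_i(Y)=\varprojlim_\alpha R_\alpha\ls{t_1}\cdots\ls{t_i},\qquad\cO=V_0.
\]
For a finite \'etale $\cO(Y)$-algebra $R'$, let $Y\otimes R'=(\Spec R_\alpha\otimes_{\cO(Y)}R')_\alpha$. As $R'$ is a finite projective module,
\begin{equation}\label{qc}
V_i(Y\otimes R')=V_i(Y)\otimes_{\cO(Y)}R'.
\end{equation}

\begin{definition}\label{sites}
We consider the following sites $S$, each with a functor to $\cY$.
\begin{itemize}
\item $\perar$ is the \'etale site of spectra of finite products of perfect fields over $k_0$, and $\indrat$ is the pro\'etale site of spectra of ind-rational $k_0$-algebras \cite[Def.~37]{Ga}.
\item $\kind$ is the category $\cY$. Its coverings are the finite families $\{Y\otimes R'_j\to Y\}$ with $\prod_jR'_j$ finite \'etale and faithfully flat over $\cO(Y)$. They are stable under composition by \eqref{qc}.
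\item For $k_0$ finite, $\pt$ is the site of profinite sets with finite jointly surjective families. The site $\ptind$ is the category of ind-objects of profinite sets, a covering being the family of fibers of a map to a finite set. Both map to $\cY$ through $T\mapsto\Spec C(T,k_0)$, where $C$ denotes continuous functions.
\end{itemize}
\end{definition}

Order $\ZZ^i$ lexicographically, the exponent of $t_i$ being the most significant. The letter $B$ runs through the directed set of well-ordered subsets of $\ZZ^i$.

\begin{lemma}\label{supports}
\begin{enumerate}
\item $V_i$ is an acyclic sheaf on all five sites. On the classical sites, so are the presheaves $V_i^{(I)}$ and $V_i^I$.
\item For a perfect $k_0$-algebra $R$ we have $V_i(R)=\varinjlim_BR^B$. The map $\sum y_\gamma t^\gamma\mapsto((y_{-\gamma})_{\gamma\in B})_B$ is a bijection $V_i(R)\to\varprojlim_BR^{(B)}$.
\end{enumerate}
\end{lemma}

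\begin{proof}[Proof of Lemma~\ref{supports}]
\textbf{1.} On the ind-sites, use \eqref{qc} and faithfully flat descent. On a classical site, the augmented \v Cech complex of $\cO$ for a finite covering is exact by faithfully flat descent. Those of the other presheaves arise from it by iterated sums and products.

\textbf{2.} Iterated Laurent series are the series with well-ordered support. An element of $\varprojlim_BR^{(B)}$ is a function on $\ZZ^i$ whose support $Z$ meets every $B$ in a finite set. This means that $Z$ contains no infinite strictly increasing sequence, that is, $-Z$ is well-ordered.
\end{proof}

Let $\chi:\cO\to\Lambda[1-\eps]$ be the Artin--Schreier class if $\eps=0$, and $\frac1p\mathrm{Tr}_{k_0/\FF_p}$ if $\eps=1$. Write $M^*=R\HOM_S(M,\Lambda[1-\eps])$, and let $\ct$ denote the constant term. The form $\ct(xy)$ followed by $\chi$ gives maps
\begin{equation}\label{theta}
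\theta:V_i\to V_i^*,\qquad V_i^{(I)}\to(V_i^I)^*,\qquad V_i^I\to(V_i^{(I)})^*.
\end{equation}
The first map for $i+1$ is the direct sum of the last two for $i$ and $I=\NN$. To see this, split one argument according to whether the exponent of $t_{i+1}$ is $<0$ or $\geq0$, and the other according to whether it is $>0$ or $\leq0$.

\subsection{Duality on the classical sites}

\begin{proposition}\label{classical}
Let $S$ be a classical site.
\begin{enumerate}
\item Each map in \eqref{theta} identifies its source with the truncation $\tau_{\leq0}$ of its target.
\item If $\Lp$ holds, these maps are isomorphisms.
\item If $\theta:V_i\to V_i^*$ is an isomorphism for some $i\geq2$, then $\Lp$ holds.
\end{enumerate}
\end{proposition}

\begin{proof}[Proof of Proposition~\ref{classical}]
We use the known isomorphism
\begin{equation}\label{known}
\cO^{(I)}\cong(\cO^I)^*.
\end{equation}
For $\eps=0$ it is Suzuki's Serre duality for a countable product of additive groups (\cite[Sec.~3.1]{Su2}, \cite[Th.~41.3]{Ga}). For $\eps=1$ it is derived Pontryagin duality for a profinite group \cite[Prop.~49.4]{Ga}.

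Let $M=\varinjlim_\beta M_\beta$ be a directed colimit of sheaves and $U\in S$. There is a spectral sequence with terms ${\varprojlim}^j_\beta\Ext^l_U(M_\beta,\Lambda)$ converging to $\Ext_U^{j+l}(M,\Lambda)$. If each $M_\beta^*$ is an acyclic sheaf in degree $0$, it gives
\begin{equation}\label{roos}
H^j(U,M^*)={\varprojlim_\beta}^{j}\,M_\beta^*(U).
\end{equation}

\textbf{1.} Apply \eqref{roos} to $V_i=\varinjlim_B\cO^B$. By \eqref{known} and Lemma~\ref{supports}, $H^j(U,V_i^*)$ vanishes for $j<0$, and $\theta$ identifies $V_i(U)$ with $H^0(U,V_i^*)$. Now sheafify. The other maps in \eqref{theta} are finite sums or direct summands of such maps $\theta$.

\textbf{2.} We show by induction on $i$ that $V_i^{(I)}\cong(V_i^I)^*$ for all $I$; this contains the claim for $\theta$, hence for all the maps. The case $i=0$ is \eqref{known}. By (1), for the induction step it suffices to show that $(V_{i+1}^\NN)^*$ has no cohomology in positive degrees. We have
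\[
V_{i+1}^\NN\cong V_i^{\NN\times\NN}\oplus(V_i^{(\NN)})^\NN,\qquad(V_i^{(\NN)})^\NN=\varinjlim_{f\in\NN^\NN}V_i^{I_f}.
\]
The induction hypothesis handles the first summand. Together with \eqref{roos} it also gives
\begin{equation}\label{limA}
H^j\big(U,((V_i^{(\NN)})^\NN)^*\big)={\varprojlim}^j\,\bA[V_i(U)],
\end{equation}
which vanishes for $j>0$ by $\Lp$.

\textbf{3.} Since $V_i$ is acyclic, $H^j(U,V_i^*)=0$ for $j>0$. For $i\geq2$ the sheaf $(\cO^{(\NN)})^\NN$ is a direct summand of $V_i$. Formula \eqref{limA} for $V_0=\cO$ only uses \eqref{known}, so ${\varprojlim}^j\bA[\cO(U)]=0$ for all $j>0$ and all $U$. Choose $U$ with $\dim_{\FF_p}\cO(U)\geq2^{\aleph_0}$, for instance a large perfect field or $\beta\NN$. Passing to summands gives the vanishing for all $H$ of dimension at most $2^{\aleph_0}$. For general $H$, a cocycle in the standard complex computing ${\varprojlim}^j\bA[H]$ consists of $2^{\aleph_0}$ finitely supported functions. It takes values in a subspace of dimension at most $2^{\aleph_0}$, so it is a coboundary.
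\end{proof}

\subsection{Duality on the ind-sites}

On an ind-site the sheaf $V_i$ is representable, and no derived limit appears. The proof below uses the cross-effect decomposition of Eilenberg and Mac Lane.

\begin{proposition}\label{indsite}
On $\kind$ and $\ptind$, the map $\theta:V_i\to V_i^*$ is an isomorphism.
\end{proposition}

\begin{proof}[Proof of Proposition~\ref{indsite}]
By Lemma~\ref{supports}, $V=V_i$ is represented by the ind-object $(\Ga^B)_B$ if $\eps=0$, and by $(k_0^B)_B$ if $\eps=1$. Put $E=\cO$ if $\eps=0$ and $E=\ZZ/p$ if $\eps=1$. This is an acyclic sheaf with $E(Y)=\varprojlim_\alpha E(Y_\alpha)$ for each object $Y=(Y_\alpha)$. By the Breen--Deligne resolution, $\Ext^\bullet_Y(V,E)$ is the cohomology of a complex whose terms are finite sums of groups $E(Y\times V^m)$. This complex is
\begin{equation}\label{BD}
\varprojlim_\alpha\varprojlim_B\ E(Y_\alpha)\otimes_{\FF_p}\cK(B).
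\end{equation}
Here $\cK(B)$ is the analogous complex of functions on the powers of the perfect $\FF_p$-group $\Ga^B$ if $\eps=0$, and of continuous $\FF_p$-valued functions on the powers of $k_0^B$ if $\eps=1$.

\textbf{Reduction to one variable.} For $\gamma\in B$, let $e_\gamma$ be the endomorphism of $\cK(B)$ which sets the coordinates of index $\gamma$ to zero. The $e_\gamma$ are commuting idempotents, and each element is fixed by almost all of them. Hence $\cK(B)=\bigoplus_J\cK_J$, where $J$ runs through the finite subsets of $B$, and $e_\gamma$ acts on $\cK_J$ by $0$ for $\gamma\in J$ and by $1$ otherwise. The complex $\cK_J$ does not depend on $B\supseteq J$, and the transition maps in $B$ are the projections.

For finite $B$, the complex $\cK(B)$ computes $\Ext^\bullet(\Ga^B,\Ga)$ on $\FF_{p,\RP}$, respectively $\Ext^\bullet(k_0^B,\ZZ/p)$. These groups are direct sums indexed by $\gamma\in B$, and $e_\gamma$ kills the summand of index $\gamma$ and fixes the others. So for $|J|\neq1$ the complex $\cK_J$ is exact, hence contractible over $\FF_p$. Contracting homotopies, applied separately for each $J$, commute with all transition maps. Thus the summand of \eqref{BD} formed by the $J$ with $|J|\neq1$ is contractible.

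The complementary summand is $\Pi(E\otimes\cK_1)$. Here $\cK_1$ is $\cK_J$ for a singleton $J$, and for a presheaf $W$ we put $\Pi(W)=\varprojlim_\alpha\varprojlim_BW(Y_\alpha)^{(B)}$. The functor $\Pi$ is additive, so it preserves homotopy equivalences and split exact sequences. By Lemma~\ref{supports}.2, $\Pi(\cO)=V(Y)$.

\textbf{Case $\eps=1$.} The complex $\cK_1$ is homotopy equivalent to its cohomology, which lies in degrees $0$ and $1$. The trace form identifies $H^0(\cK_1)$ with $k_0$. So $\theta$ gives $V(Y)\cong\Hom_Y(V,\ZZ/p)$, and $\Ext^j_Y(V,\ZZ/p)=0$ for $j\geq2$.

\textbf{Case $\eps=0$.} Let $F$ be the Frobenius. The $\ZZ/p$-linear higher Ext groups of $\Ga$ by $\Ga$ vanish, by Theorem~\ref{rpau}.3. Hence $H^j(\cK_1)=\Hom(\mathrm{Tor}_j(\Ga,\ZZ/p),\Ga)$. This is free of rank one over $\FF_p[F^{\pm1}]$ for $j=0,1$, and zero otherwise. Choosing cocycles which represent generators, with the identity in degree $0$, gives an $F$-equivariant map
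\[
\FF_p[F^{\pm1}]\oplus\FF_p[F^{\pm1}][-1]\to\cK_1
\]
which is a homotopy equivalence over $\FF_p$. So $\Ext_Y^j(V,\cO)$ is $\Pi(\cO[F^{\pm1}])$ for $j=0,1$ and zero otherwise, with $F$ acting by $aF^m\mapsto a^pF^{m+1}$. For every perfect ring $R$ the map
\[
R[F^{\pm1}]\oplus R\to R[F^{\pm1}],\qquad(u,a)\mapsto(F-1)u+a
\]
is bijective, as one sees by writing elements in the form $\sum F^ma_m$. So $F-1$ is injective on $\Pi(\cO[F^{\pm1}])$, with cokernel $\Pi(\cO)$. The Artin--Schreier sequence, which is exact on $\kind$, now shows that $\theta$ gives $V(Y)\cong\Ext_Y^1(V,\ZZ/p)$, and that $\Ext^j_Y(V,\ZZ/p)=0$ for $j\neq1,2$.

\textbf{Conclusion.} As $pV=0$, there are exact sequences
\[
0\to\Ext_Y^{j-1}(V,\Lambda)\to\Ext_Y^j(V,\ZZ/p)\to\Ext_Y^j(V,\Lambda)\to0.
\]
The middle term vanishes unless $j\in\{1-\eps,2-\eps\}$. Hence $\Ext_Y^j(V,\Lambda)=0$ for $j\neq1-\eps$, and $\Ext_Y^{1-\eps}(V,\Lambda)=V(Y)$.
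\end{proof}

\subsection{Degreewise perfect pairings}

Let $S$ be classical. Suppose first that $\eps=0$. By Proposition~\ref{classical}.1, $\HOM(H,\Lambda)=0$ for connected $H$. Consequently $\EXT^1(-,\Lambda)$ is left exact on short exact sequences of connected sheaves. Also, every map from a connected sheaf to a finite \'etale $p$-primary group is zero, since the latter embeds locally in a power of $\Lambda$. So $H^\circ$ and $\pi_0H$ are well defined and functorial in $H\in\cW_\infty$.

We say that $M\in D(S)$ has \emph{amplitude} $[a,b]$ if it is concentrated in degrees $[a,b]$ and, when $\eps=0$, all $H^qM$ lie in $\cW_\infty$ and $H^bM$ is connected.

Let $M\otimes^LM'\to\Lambda[-\eps]$ be a pairing, where $M$ has amplitude $[a,b]$ and $M'$ has amplitude $[1-b,1-a]$. If $\eps=1$, it induces maps
\begin{equation}\label{dw1}
H^{1-q}M'\to\HOM(H^qM,\Lambda).
\end{equation}
If $\eps=0$, the spectral sequence $\EXT^j(H^{-l}M,\Lambda)\Rightarrow\EXT^{j+l}(M,\Lambda)$ gives a map $H^{-q}M'\to\HOM(H^qM,\Lambda)$, and a map from its kernel to $\EXT^1(H^{q+1}M,\Lambda)$. The sheaf $\HOM(H^qM,\Lambda)=\HOM(\pi_0H^qM,\Lambda)$ is finite \'etale, so that kernel contains $(H^{-q}M')^\circ$. We obtain natural maps
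\begin{equation}\label{dw0}
\pi_0H^{-q}M'\to\HOM(\pi_0H^qM,\Lambda),\qquad(H^{1-q}M')^\circ\to\EXT^1((H^qM)^\circ,\Lambda).
\end{equation}

\begin{definition}
Such a pairing is \emph{degreewise perfect of amplitude $[a,b]$} if the maps \eqref{dw1}, respectively \eqref{dw0}, are isomorphisms for all $q$, and the same holds with $M$ and $M'$ exchanged.
\end{definition}

\begin{lemma}\label{glue}
Let $M_1\xrightarrow uM\xrightarrow vM_2$ and $M_2'\xrightarrow{v'}M'\xrightarrow{u'}M_1'$ be distinguished triangles. Suppose given pairings of $M_1,M,M_2$ with $M_1',M',M_2'$, for which $u$ is adjoint to $u'$ and $v$ to $v'$. If the outer pairings are degreewise perfect of amplitudes $[a,b]$ and $[b,c]$, then the middle one is degreewise perfect of amplitude $[a,c]$.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{glue}]
The complex $M_1$ lies in degrees $\leq b$ and $M_2$ in degrees $\geq b$. So the sequences $0\to H^qM_1\to H^qM\to H^qM_2\to0$ are exact, and likewise for $M'$. If $\eps=1$, then \eqref{dw1} maps a short exact sequence to a left exact sequence, and is an isomorphism on the outer terms. It is therefore an isomorphism on the middle term.

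Let $\eps=0$. The sheaves $H^qM_1$ and $H^qM_2$ can both be nonzero only for $q=b$, and $H^bM_1$ is connected. Hence $M$ has amplitude $[a,c]$, and the above sequences remain exact after applying $(-)^\circ$ or $\pi_0$. The same holds for $M'$. We conclude as before, using the left exactness of $\HOM(-,\Lambda)$, and of $\EXT^1(-,\Lambda)$ on connected sheaves. The hypotheses are symmetric in $M$ and $M'$.
\end{proof}

\section{Duality for higher local fields}\label{s3}

\subsection{Positive equal characteristic step}

\begin{situation}\label{sitstep}
Let $k$ be a field with a $p$-basis $b_1,\dots,b_i$, and let $L=k\ls t$, with the $p$-basis $b_1,\dots,b_i,t$. If $R$ is relatively perfect over $k$, this is also a $p$-basis of $R\ps t$ and of $R\ls t$. For $M\in D(L_\RP)$, let $R\Psi M\in D(k_\RP)$ be the sheafification of the complex of presheaves $R\mapsto R\Gamma(R\ls t,M)$. The cup-product makes $R\Psi$ a lax monoidal triangulated functor.
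\end{situation}

By \eqref{nu}, $R\Gamma(R,\nu_1(i))$ is the complex $[R\xrightarrow{C-1}R]$, using the basis $\omega$ of $\Omega^i$. Similarly $R\Gamma(R\ls t,\nu_1(i+1))$ is $[R\ls t\xrightarrow{C-1}R\ls t]$, using $\omega\wedge\dlog t$. In these bases $C(\sum a_mt^m)=\sum C(a_{pm})t^m$.

\begin{lemma}\label{residue}
In the derived category of presheaves on $k_\RP$ there is a morphism
\[
\res:R\Gamma(R\ls t,\nu_L)\to R\Gamma(R,\nu_k)
\]
compatible with the map $R\Gamma(R\ls t,\nu_1(i+1))\to R\Gamma(R,\nu_1(i))$ given by the constant term. In particular $\res\circ\,\delta_L=\delta_k\circ\ct$.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{residue}]
For $1\leq n\leq\infty$, restriction and multiplication by $\dlog[t]$ give a morphism of complexes of presheaves
\[
R\Gamma(R\ps t,\nu_n(i+1))\oplus R\Gamma(R,\nu_n(i))\to R\Gamma(R\ls t,\nu_n(i+1)).
\]
(For functoriality, take resolutions on the \'etale site of all $\FF_p$-algebras with a finite $p$-basis.) For $n=1$ this is the inclusion $tR\ps t\oplus R\subseteq R\ls t$ in both degrees. The complement $t^{-1}R[t^{-1}]$ is stable under $C$, and $C$ is locally nilpotent on it, so $C-1$ is bijective there. Thus the morphism is a quasi-isomorphism for $n=1$. By \eqref{nu} and passage to the colimit, it is one for all $n$. Let $\res$ be its inverse for $n=\infty$, followed by the second projection.
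\end{proof}

Sheafifying gives $R\Psi\nu_L\to\nu_k$, hence a pairing $R\Psi M\otimes^LR\Psi D_LM\to\nu_k$. For perfect $k$, the following theorem is a variant of \cite[Sec.~4]{Su1}. The use of principal parts to bound the solutions of an additive equation is classical; compare \cite{DK}.

\begin{theorem}\label{step}
Consider Situation~\ref{sitstep}, and let $M\in D_0(L)$.
\begin{enumerate}
\item The map $R\Gamma(R\ls t,M)\to R\Gamma(R,R\Psi M)$ is an isomorphism for all $R$.
\item The map $R\Psi D_LM\to D_kR\Psi M$ is an isomorphism.
\item If $N$ is a wound group over $L$, then $R\Psi N\in\Adm^{[0,1]}(k)$.
\end{enumerate}
\end{theorem}

The map in (1) is the unit of the sheafification adjunction, so it is compatible with cup-products and with $\res$.

\begin{proof}[Proof of Theorem~\ref{step}]
\textbf{1 and 2.} By Theorem~\ref{rpau}.1 we may take $M=\Ga$. Then $R\Psi M=\Ga\ls t\cong\Ga^{(\NN)}\oplus\Ga^\NN$. By Lemma~\ref{residue}, the pairing is $\ct(xy)$ followed by $\delta_k$. Both claims follow from Lemma~\ref{sumprod}.

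\textbf{3. Step 1: the case $pN=0$.} We show that $R\Psi N$ lies in degrees $0$ and $1$, that $R^0\Psi N\in\cP$, and that $R^1\Psi N\cong\Ga^{(I)}$ for some $I$.

A smooth group defining $N$ is killed by $p$ and contains no copy of the additive group, as can be checked on points over a separable closure. By results of Tits \cite[Prop.~B.1.13 and Lem.~B.1.7]{CGP}, it is the kernel of an additive polynomial $\phi=\sum_{j=1}^m\phi_j(x_j)$ over $L$ with two properties. First, the linear coefficient $a$ of $\phi_1$ is nonzero. Second, the sum $\phi^{\mathrm{pr}}=\sum c_jx_j^{q_j}$ of the leading terms of the $\phi_j$ has no nontrivial zero in $L^m$. The map $\phi$ is smooth and surjective, so
\[
R\Psi N=[\Ga\ls t^m\xrightarrow{\ \phi\ }\Ga\ls t].
\]

\emph{A uniform bound.} Let $v$ be the $t$-adic order on $R\ls t$, and put $w(x)=\min_jq_jv(x_j)$. Let $q=\max_j q_j$. Write $x_j=\sum_\mu\mu x_{j\mu}^{q/q_j}$, where $\mu$ runs through the monomials in the $p$-basis of $L$ with exponents $<q/q_j$. Then
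\[
\phi^{\mathrm{pr}}(x)=\sum_{j,\mu}c_j\mu^{q_j}x_{j\mu}^q=\sum_\lambda\lambda\,y_\lambda^q,
\]
where $\lambda$ runs through the monomials with exponents $<q$, and $(y_\lambda)$ is obtained from $(x_{j\mu})$ by a fixed matrix over $L$. This matrix is injective over $L$, because $\phi^{\mathrm{pr}}$ has no nontrivial zero. So it has a left inverse over $L$. Since $b_1,\dots,b_i$ is a $p$-basis of $R$, we also have $qv(y_\lambda)\geq v(\phi^{\mathrm{pr}}(x))-q$. Hence there is a constant $c$, independent of $R$ and $x$, with
\[
w(x)\geq q\min_{j,\mu}v(x_{j\mu})\geq v(\phi^{\mathrm{pr}}(x))-c.
\]
If $w(x)\leq0$, the remaining monomials of $\phi(x)$ have order at least $w(x)/p-c'$, for another such constant $c'$. So $v(\phi(x))\leq w(x)+c$ once $w(x)$ is below a fixed bound. It follows that for every $n$ there is an $n'$, independent of $R$, such that
\begin{equation}\label{bound}
v(\phi(x))\geq-n\quad\Longrightarrow\quad v(x_j)\geq-n'\text{ for all }j.
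\end{equation}

\emph{Lattices.} For $n_1$ large, the additive map $a^{-1}\phi_1-\mathrm{id}$ raises the order on $t^{n_1}R\ps t$. So $\phi_1$ maps $t^{n_1}\Ga\ps t$ isomorphically onto $U'=at^{n_1}\Ga\ps t$. For $j\geq2$ choose $n_j$ with $\phi_j(t^{n_j}\Ga\ps t)\subseteq U'$, and put $U=\prod_jt^{n_j}\Ga\ps t$. Then $\phi:U\to U'$ is surjective, and its kernel is isomorphic to $\prod_{j\geq2}t^{n_j}\Ga\ps t$. Let
\[
\bar\phi:E=\Ga\ls t^m/U\to E'=\Ga\ls t/U'
\]
be the induced map. By the snake lemma, $R^0\Psi N$ is an extension of $\ker\bar\phi$ by a countable product of copies of $\Ga$, and $R^1\Psi N=\coker\bar\phi$.

For large $n$, let $E_n\subseteq E$ and $E_n'\subseteq E'$ be the parts of order $\geq-n$. They are finite powers of $\Ga$. By \eqref{bound}, $\bar\phi^{-1}(E'_n)$ is the kernel of a map $E_{n'}\to E'_{n''}/E'_n$ for suitable $n',n''$, so it is RPAU. Therefore the kernel and cokernel of $\bar\phi^{-1}(E'_n)\to E'_n$ are RPAU. The kernel is $\ker\bar\phi$, so $R^0\Psi N\in\cP$. The cokernel is the image $Q_n$ of $E'_n$ in $\coker\bar\phi$. The groups $Q_n$ and $Q_{n+1}/Q_n$ are quotients of finite powers of $\Ga$, so they are such powers themselves. The inclusions $Q_n\subseteq Q_{n+1}$ split by Theorem~\ref{rpau}.3. Hence $R^1\Psi N=\bigcup_nQ_n$ is isomorphic to some $\Ga^{(I)}$.

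\textbf{Step 2: general exponent.} We show that for every wound $N$ the complex $R\Psi N$ lies in degrees $0$ and $1$, that $R^0\Psi N\in\cP$, and that $R^1\Psi N$ is a finite successive extension of sheaves $\Ga^{(I)}$. Use induction on the exponent and the sequence of wound groups $0\to N[p]\to N\to pN\to0$. By Step 1 and induction, Lemma~\ref{classP}.1 applies to the connecting map $R^0\Psi(pN)\to R^1\Psi(N[p])$. The long exact sequence gives the claim.

\textbf{Step 3: conclusion.} Let $N'=D_LN$, a wound group. By (2) we have $R\Psi N\cong D_kR\Psi N'$, which gives a distinguished triangle
\[
D_k(R^1\Psi N')[1]\to R\Psi N\to D_k(R^0\Psi N').
\]
By Step 2 and Lemma~\ref{sumprod}, its first term is a sheaf $Q$ in degree $0$, and is a finite successive extension of sheaves $\Ga^I$. We get an exact sequence
\[
0\to Q\to R^0\Psi N\to\HOM(R^0\Psi N',\nu_k)\to0,
\]
whose last term is wound by Step 2 and Lemma~\ref{classP}.2. So $R^0\Psi N\in\Adm^{[0,1]}(k)$. By Step 2, $R^1\Psi N[-1]\in\Adm^{[1,1]}(k)$. Rule (iii) of Definition~\ref{adm} concludes.
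\end{proof}

\subsection{Characteristic zero steps}

In this section $K$ is a tower of depth $r$ with $\chr K=0$ and $[k_r:k_r^p]=p^r$. For a finite separable extension $l/k_r$, let $K_l/K$ be its iterated unramified lift. The first proposition only assembles known results.

\begin{proposition}\label{charzero}
For a coefficient pair $(X,G)$ there are objects $R\Psi_{X/k_r}(G)$ and $R\Psi_{X/k_r,c}(G^\vee)$ of $D_0(k_r)$, functorial in $G$, and a perfect pairing
\[
R\Psi_{X/k_r}(G)\otimes^LR\Psi_{X/k_r,c}(G^\vee)\to\nu_{k_r}[-d].
\]
Their cohomology groups over $l$ are $H^q(X_{K_l},G)$ and $H^q_c(X_{K_l},G^\vee)$. On these groups the pairing is the cup-product, followed by a map $H^\bullet(K_l,\Lambda(d))\to H^{\bullet-d}(l,\nu_{k_r})$ independent of $(X,G)$.
\end{proposition}

\begin{proof}[Proof of Proposition~\ref{charzero}]
By Verdier duality and Deligne's finiteness and biduality theorems \cite{De}, the complexes $Rf_*G$ and $Rf_!G^\vee$ are bounded with finite cohomology, and are perfectly paired into $\Lambda(d)$.

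For $i=d,\dots,r+2$ apply $R\Gamma(k_i^{\mathrm{ur}},-)$. By \cite[Th.~76]{Ga}, it turns a perfect pairing of such complexes into $\Lambda(i)$ into a perfect pairing of such complexes into $\Lambda(i-1)[-1]$. Completing $k_i$ does not change its Galois group, so completeness is not needed.

Then apply the nearby cycle functor of $k_{r+1}$. By \cite[Th.~68 and Rem.~69]{Ga}, which rest on \cite{KS}, it takes values in $D_0(k_r)$, and turns perfect pairings into $\Lambda(r+1)$ into perfect pairings into $\nu_{k_r}[-r-1]$. Its restriction to the small \'etale site of $k_r$ is $R\Gamma(k_{r+1}^{\mathrm{ur}},-)$ \cite[Lem.~63]{Ga}. At each step the pairing is a cup-product followed by a trace map, which gives the last two claims.
\end{proof}

\begin{lemma}\label{summand}
The complex $R\Psi_{K/k_r}(\mu_p)$ has $\Ga[-1]$ as a direct summand.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{summand}]
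For $i\geq r+2$, the Kummer class of a uniformizer gives $R\Gamma(k_i^{\mathrm{ur}},\mu_p)\cong\mu_p\oplus\ZZ/p[-1]$. So we may assume $d=r+1$.

The complex $M=R\Psi_{K/k_r}(\mu_p)$ comes from a complex of sheaves of $\ZZ/p$-modules (\cite[Rem.~64]{Ga}, \cite[Prop.~2.2]{KS}). By Theorem~\ref{rpau}.3 it comes from a bounded complex of RPAU groups killed by $p$. Each such group has an injective resolution $\Ga^m\to\Ga^{m'}$ of length one, so $M\cong\bigoplus_qH^q(M)[-q]$. The split part of $H^1(M)$ is a power of $\Ga$, and is a direct summand. It remains to find a nonzero map $\Ga\to H^1(M)$.

We use the usual filtration of the unit group. We may work with the relatively perfectly smooth algebras $R$ of \cite[Def.~6, Prop.~13]{Ga}. On these, $H^1(M)$ is the sheafification of $R\mapsto H^1(\tilde R[1/p],\mu_p)$, where $\tilde R$ is the canonical flat complete $\cO_K$-algebra lifting $R$ \cite[Lem.~63]{Ga}. Let $\pi$ be a uniformizer, $e=v_K(p)$ and $e'=pe/(p-1)$. Let $m\geq1$ be the largest integer $<e'$, and put $a=m+1-e\geq e/(p-1)$.

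For $z\in\tilde R$ consider the equation
\[
\pi^{-m-1}\big((1+\pi^ay)^p-1\big)=z.
\]
It has integral coefficients, and reduces modulo $\pi$ to $uy+cy^p=\bar z$ with $u\in k_r^\times$ and $c\in\{0,1\}$. By Hensel's lemma it has a solution after a finite \'etale cover of $R$. So the elements of $1+\pi^{m+1}\tilde R$ are locally $p$-th powers. Sending $x\in R$ to the Kummer class of $1+\pi^m\tilde x$, for any lift $\tilde x$, therefore defines a homomorphism $\Ga\to H^1(M)$.

We have $p\nmid m$, since otherwise $e'-m$ would be a positive integer multiple of $p/(p-1)>1$. For $y\in K^{\mathrm{ur}}$ of positive valuation, the valuation of $(1+y)^p-1$ is either divisible by $p$ or at least $e'$. Hence $1+\pi^m$ is not a $p$-th power in $K^{\mathrm{ur}}$, and the homomorphism is nonzero.
\end{proof}

\subsection{Higher local fields}

\begin{situation}\label{sithigher}
Let $K$ be $d$-local of depth $r$, and let $S$ be one of the five sites. Fix isomorphisms $k_i\cong k_{i-1}\ls{t_i}$ for $1\leq i\leq r$, so that $k_i=V_i(k_0)$. For $Y\in\cY$, the elements $t_1,\dots,t_i$ form a $p$-basis of $V_i(Y)$: this holds for affine $Y$ and passes to limits. For $M\in D(k_{i,\RP})$, let $R\Phi_iM\in D(S)$ be the sheafification of
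\[
Y\mapsto R\Gamma(V_i(Y),M).
\]
The functor $R\Phi_i$ is triangulated and lax monoidal, and $R\Phi_i\Ga=V_i$.
\end{situation}

We define trace maps $\tr_i:R\Phi_i\nu_{k_i}\to\Lambda[-\eps]$ by induction on $i$.

Let $N$ be $\Lambda$ or a finite \'etale $p$-primary $k_0$-group. If $\eps=0$, then $R\Phi_0N=N$. Indeed, by Artin--Schreier theory, the higher cohomology classes of $N$ on an affine scheme are killed by finite \'etale covers. If $\eps=1$, then $\cO(Y)$ is a filtered union of finite powers of $k_0$, so $R^q\Phi_0N$ is the constant sheaf $H^q(k_0,N)$. Let $\tr_0$ be the identity if $\eps=0$, and the map given by $H^1(k_0,\Lambda)=\Lambda$ if $\eps=1$.

For $i\geq1$, the ring map $V_{i-1}(Y)\ls{t_i}\to V_i(Y)$ is an isomorphism when $Y$ is affine. For general $Y$ it still induces an isomorphism on $R\Gamma(-,\nu_{k_i})$. By \eqref{nu} it suffices to check this for $\nu_1(i)$. Each of the two rings is the direct sum of $V_{i-1}(Y)\ps{t_i}$ and a polar part, and $C-1$ is bijective on the polar part. For $V_i(Y)$ this is because it is a limit of bijections. So Lemma~\ref{residue} gives a map $R\Phi_i\nu_{k_i}\to R\Phi_{i-1}\nu_{k_{i-1}}$, and we compose it with $\tr_{i-1}$.

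We obtain pairings, natural in $M$,
\begin{equation}\label{phipair}
R\Phi_iM\otimes^LR\Phi_iD_{k_i}M\to R\Phi_i\nu_{k_i}\xrightarrow{\tr_i}\Lambda[-\eps].
\end{equation}
On the complexes computing $\nu_1$, each step of the trace is the constant term. Hence $\tr_i\circ R\Phi_i(\delta_{k_i})=\chi\circ\ct$. So for $M=\Ga$ the pairing \eqref{phipair} is, up to a shift, the one defining $\theta:V_i\to V_i^*$.

\begin{theorem}\label{main}
Consider Situation~\ref{sithigher}, and let $0\leq i\leq r$.
\begin{enumerate}
\item Suppose that $S$ is an ind-site, or that $\Lp$ holds. Then \eqref{phipair} is perfect for all $M\in D_0(k_i)$.
\item Suppose that $S$ is classical. Then \eqref{phipair} is degreewise perfect of amplitude $[a,b]$ for all $M\in\Adm^{[a,b]}(k_i)$.
\end{enumerate}
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{main}]
\textbf{1.} The map $R\Phi_iD_{k_i}M\to R\HOM(R\Phi_iM,\Lambda[-\eps])$ is a morphism of triangulated functors. It is an isomorphism for $M=\Ga$ by Proposition~\ref{indsite} or Proposition~\ref{classical}.2, hence for all $M\in D_0(k_i)$. Replacing $M$ by $D_{k_i}M$ gives the other adjoint map.

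\textbf{2.} We use induction on $i$. By Lemma~\ref{glue}, the statement is stable under rule (iii) of Definition~\ref{adm}. It is also compatible with shifts. So we may assume that $M$ is $\Ga^{(I)}$, $\Ga^I$, or a wound group.

In the first two cases, Lemma~\ref{sumprod} identifies \eqref{phipair}, up to a shift, with the pairing of $V_i^{(I)}$ and $V_i^I$ in \eqref{theta}. The claim is then Proposition~\ref{classical}.1.

Let $M=N$ be wound. If $i=0$, then $N$ is finite \'etale. The claim is duality for finite \'etale groups if $\eps=0$, and duality for the Galois cohomology of a finite field if $\eps=1$. If $i\geq1$, let $R\Psi$ be the functor of Situation~\ref{sitstep} for $k_i=k_{i-1}\ls{t_i}$. The objects of $S$ are affine, so parts 1 and 2 of Theorem~\ref{step} give
\[
R\Phi_iN=R\Phi_{i-1}(R\Psi N),\qquad R\Phi_iD_{k_i}N=R\Phi_{i-1}(D_{k_{i-1}}R\Psi N).
\]
By the construction of $\tr_i$, they identify the pairing \eqref{phipair} for $N$ with that for $R\Psi N$. By Theorem~\ref{step}.3, $R\Psi N\in\Adm^{[0,1]}(k_{i-1})$, so the induction hypothesis applies.
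\end{proof}

\begin{proof}[Proof of Theorem~\ref{A}]
If $\chr K=0$, let $M=R\Psi_{X/k_r}(G)$ and $M'=R\Psi_{X/k_r,c}(G^\vee)$ be as in Proposition~\ref{charzero}. If $\chr K=p$, then $r=d$, and we let $M=G$ and $M'=G^\vee$. In both cases $M\in D_0(k_r)$ and $M'\cong D_{k_r}(M)[-d]$. Define
\[
R\Psi_{X/S}(G)=R\Phi_rM,\qquad R\Psi_{X/S,c}(G^\vee)=R\Phi_rM',
\]
and let \eqref{pairing} be the shift of \eqref{phipair}. Part 1 is Theorem~\ref{main}.1. Parts 2 and 3 are Theorem~\ref{main}.2, as $M$ is admissible by Lemma~\ref{admprop}.

On the sites named in part 4, sheafification changes neither the colimit of the sections over the finite extensions $l_0/k_0$, nor the value on a point. The fields $V_r(l_0)$ are the finite totally unramified extensions of $k_r$. So part 4 follows from Proposition~\ref{charzero} in characteristic $0$, and directly in characteristic $p$.
\end{proof}

For a perfect algebra $R$, the ring $V_r(R)$ is the iterated Kato lift of $R$ \cite[Def.~78, Rem.~94]{Ga}. So for $r=1$ and $S=\perar$ we recover the functors of \cite[Sit.~79]{Ga}. On the other two classical sites we have sheafified directly, whereas \cite{Ga} uses a change of site functor.

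\begin{proof}[Proof of Theorem~\ref{B}]
The implication (c)$\Rightarrow$(a) is Theorem~\ref{main}.1, and (a)$\Rightarrow$(b) is trivial. Assume (b). The pairing \eqref{phipair} is natural in $M$, so its perfectness passes to direct summands. Hence it is perfect for $i=r$ and $M=\Ga$, by Lemma~\ref{summand} if $\chr K=0$. Thus $\theta:V_r\to V_r^*$ is an isomorphism, and Proposition~\ref{classical}.3 gives (c). The independence follows from Proposition~\ref{settheory} below.

Finally, by Lemma~\ref{summand}, $R^1\Psi_{K/\pt}(\mu_p)$ has the direct summand $V_r$, hence the direct summand $(\cO^{(\NN)})^\NN$. This is the condensed group attached to $(k_0^{(\NN)})^\NN$, a metrizable group which is not locally compact. Compactly generated Hausdorff spaces embed fully faithfully in condensed sets \cite[Prop.~1.7]{Sc}, and a retract of a locally compact Hausdorff space is locally compact. This proves the last claim.
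\end{proof}

\subsection{Quasi-finite residue fields}

\begin{definition}
Let $[k:k^p]=p^i$, and let $\tau:H^1(k,\nu_k)\to\Lambda$ be a homomorphism. Call $M\in D(k_\RP)$ \emph{nondegenerate} if the resulting pairings $H^q(k,M)\times H^{1-q}(k,D_kM)\to\Lambda$ are nondegenerate for all $q$. Call $(k,\tau)$ a \emph{duality field} if $\tau$ is nonzero on the image of $H^1(k,\nu_1(i))$ and all wound groups are nondegenerate.
\end{definition}

A quasi-finite field $k_0$, with an isomorphism $\tau:H^1(k_0,\Lambda)\cong\Lambda$, is a duality field. This is the usual duality for the cohomology of $\widehat\ZZ$ with finite coefficients.

\begin{lemma}\label{nondeg}
Over a duality field, every admissible complex is nondegenerate.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{nondeg}]
By \eqref{nu}, $k$ surjects onto $H^1(k,\nu_1(i))$, so $\tau\delta_k:k\to\Lambda$ is nonzero. Hence the pairing $\tau\delta_k(\sum x_\gamma y_\gamma)$ on $k^{(I)}\times k^I$ is nondegenerate. This settles rule (i) of Definition~\ref{adm}, and rule (ii) holds by assumption. In rule (iii), Lemma~\ref{admprop} shows that the sequences
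\begin{gather*}
0\to H^q(k,M_1)\to H^q(k,M)\to H^q(k,M_2)\to0,\\
0\to H^{1-q}(k,D_kM_2)\to H^{1-q}(k,D_kM)\to H^{1-q}(k,D_kM_1)\to0
\end{gather*}
are exact. Let $x\in H^q(k,M)$ lie in the kernel of the pairing. Its image in $H^q(k,M_2)$ is orthogonal to $H^{1-q}(k,D_kM_2)$, hence zero. So $x\in H^q(k,M_1)$. By the second sequence, $x$ is orthogonal to $H^{1-q}(k,D_kM_1)$, so $x=0$. The other kernel is treated in the same way.
\end{proof}

Let $L$ be a Henselian discrete valuation field of characteristic $p$ whose residue field $k$ has $[k:k^p]=p^i$. Choose a uniformizer and lifts to $L$ of a $p$-basis of $k$. These $i+1$ elements form a $p$-basis of the completion $\hat L$, so they are $p$-independent in $L$. The ring $\cO_L$ is excellent if and only if $\hat L/L$ is separable. By Mac Lane's criterion, we conclude that
\begin{equation}\label{exc}
[L:L^p]\geq p^{i+1},\text{ with equality if and only if $\cO_L$ is excellent.}
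\end{equation}
In the excellent case $\hat L$ is relatively perfect over $L$. So restriction to $\hat L_\RP$ preserves RPAU groups and commutes with duality.

\begin{proposition}\label{transfer}
If $k$ is a duality field and $\cO_L$ is excellent, then $L$ is a duality field.
\end{proposition}

\begin{proof}[Proof of Proposition~\ref{transfer}]
\textbf{Complete case.} Write $L=k\ls t$, and put $\tau_L=\tau\circ\res$. By Lemma~\ref{residue}, $\tau_L\delta_L=\tau\delta_k\ct$ is nonzero. By Theorem~\ref{step}, the pairings for a wound group $N$ over $L$ are those for the admissible complex $R\Psi N$ over $k$. They are nondegenerate by Lemma~\ref{nondeg}.

\textbf{General case.} For every RPAU group $G$ over $L$, the map
\begin{equation}\label{hone}
H^1(L,G)\to H^1(\hat L,G)
\end{equation}
is bijective. This is well known (see \cite{GGM}); we recall the argument. A smooth variety over the Henselian field $L$ which has an $\hat L$-point has an $L$-point. Applied to torsors, this gives injectivity. For surjectivity we may assume $pG=0$, since $H^1$ is right exact. Then $G$ is the kernel of an additive polynomial $\phi$ with nonzero linear part \cite[Prop.~B.1.13]{CGP}, and $H^1(\hat L,G)=\hat L/\phi(\hat L^m)$. The subgroup $\phi(\hat L^m)$ is open and $L$ is dense, so \eqref{hone} is surjective.

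Define $\tau_L$ by restriction to $\hat L$. By \eqref{hone}, it is nonzero on the image of $H^1(L,\nu_1(i+1))$. Let $N$ be wound and $N'=D_LN$. By symmetry, it suffices to treat $H^0(L,N)\times H^1(L,N')$. The corresponding pairing over $\hat L$ is nondegenerate, by the complete case and Lemma~\ref{nondeg}. So the left kernel vanishes, since $N(L)\subseteq N(\hat L)$ and \eqref{hone} is surjective.

Let $c\in H^1(L,N')=\Ext^1(N,\nu_L)$ be nonzero. If $p^nN=0$, then $c$ comes from an extension of RPAU groups $0\to\nu_n(i+1)\to E\to N\to0$, and pairing with $c$ is given by the connecting map. The image of $N(L)$ under that map is the kernel of $H^1(L,\nu_n(i+1))\to H^1(L,E)$. By \eqref{hone}, it is identified with the image of $N(\hat L)$. Since $c$ remains nonzero over $\hat L$, it pairs nontrivially with $N(\hat L)$, and therefore with $N(L)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{C}]
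Assume (a). By \eqref{exc} and Proposition~\ref{transfer}, applied $r$ times, $[k_r:k_r^p]=p^r$ and $k_r$ is a duality field. The complex $R\Psi_{X/k_r}(G)$ is admissible, hence nondegenerate by Lemma~\ref{nondeg}. By Proposition~\ref{charzero}, this is statement (b).

Assume that (a) fails. By \eqref{exc}, some $k_j$ with $j\leq r$ contains $j+1$ elements which are $p$-independent. Lifting them and adjoining uniformizers, we find $p$-independent elements $x_0,\dots,x_r$ of $k_r$. The symbols $\{x_0+c^p,x_1,\dots,x_r\}$, for $c\in k_r$, have pairwise distinct logarithmic differentials. So $K^M_{r+1}(k_r)/p$ is infinite. The iterated tame symbol maps $K^M_{d+1}(K)/p$ onto this group. By the norm residue theorem \cite{Vo}, $H^{d+1}(K,\mu_p^{\otimes(d+1)})$ is therefore infinite. It cannot be paired nondegenerately with the finite group $H^0(K,\mu_p^{\otimes(-1)})$, so (b) fails.
\end{proof}

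\section*{Appendix: the statement $\Lp$}
\addcontentsline{toc}{section}{Appendix: the statement \texorpdfstring{$\Lp$}{(Lp)}}

Nothing in this appendix is new. Part 1 below is the argument of Marde\v si\'c and Prasolov \cite{MP}, with $\FF_p$ in place of $\ZZ$. Part 2 is due to Bannister \cite{Ba}, who extended \cite{BHL}.

\begin{proposition}\label{settheory}
\begin{enumerate}
\item The continuum hypothesis implies ${\varprojlim}^1\bA[\FF_p]\neq0$.
\item $\Lp$ holds in any forcing extension obtained by adding $\beth_\omega$ Cohen reals.
\end{enumerate}
\end{proposition}

\begin{proof}[Proof of Proposition~\ref{settheory}]
\textbf{1.} Let $\mathbf Q$ be the inverse system $(\FF_p^{I_f}/\FF_p^{(I_f)})_f$. There is an exact sequence
\[
\FF_p^{\NN\times\NN}\to\varprojlim\mathbf Q\to{\varprojlim}^1\bA[\FF_p],
\]
so it suffices to find $2^{\aleph_1}>2^{\aleph_0}$ elements of $\varprojlim\mathbf Q$.

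Using the continuum hypothesis, choose $(f_\alpha)_{\alpha<\omega_1}$ such that $f_\alpha$ is eventually strictly larger than each earlier $f_\beta$, and every $f\in\NN^\NN$ is eventually smaller than some $f_\alpha$. Then each $I_f$ is contained in some $I_{f_\alpha}$ up to a finite set. So a family of functions $\varphi_\alpha:I_{f_\alpha}\to\FF_p$, any two of which differ at only finitely many points of their common domain, defines an element of $\varprojlim\mathbf Q$.

Suppose the $\varphi_\beta$ are given for $\beta<\alpha$. List them in a finite or infinite sequence. Define $\varphi_\alpha$ at each point by the first function in the list which is defined there, and by $0$ if there is none. This extends the family. Adding $1$ along the graph of $f_\alpha$ gives a second extension, because this graph meets each $I_{f_\beta}$ in a finite set. The two choices differ at infinitely many points. Choosing at every stage gives $2^{\aleph_1}$ distinct elements.

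\textbf{2.} Let $(G_{a,b})_{b\in\NN}$, for $a\in\NN$, be inverse sequences of abelian groups. By \cite[Th.~1.2]{Ba}, in such an extension the natural map
\[
\bigoplus_a{\varprojlim_b}^{j}\,G_{a,b}\to{\varprojlim_{f\in\NN^\NN}}^{\!j}\,\bigoplus_aG_{a,f(a)}
\]
is an isomorphism for all $j$. Take $G_{a,b}=H^{b+1}$, with the projections. The target is ${\varprojlim}^j\bA[H]$. The source vanishes for $j\geq1$, since the transition maps are surjective.
\end{proof}

If one works with universes, Theorem~\ref{B} holds with ZFC replaced by ZFC plus the universe axiom, since set forcing preserves that axiom.

\end{document}
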